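\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem} \newtheorem{cor}{Corollary}[theo]
\newtheorem{pr}{Proposition} \newtheorem{co}{Corollary}[pr]
\newtheorem{lem}{Lemma}
\newcommand{\Qed}{$\Box$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{{\cal P}}
\newcommand{\RR}{{\cal R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rank}{\mathrm{rank}\,}

\title{Tilting modules and the polynomial method:
Hilbert functions of symmetric subsets of the Boolean cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we determine the Hilbert function and the finite--degree Zariski closure of every symmetric subset of the cube $\{0,1\}^n$, over every field of positive characteristic. In particular both can be computed in time polynomial in $n$.

A symmetric subset of the cube is a union of layers, so it is described by the set $E$ of Hamming weights which occur in it. Its Hilbert function $H_d(E)$ is the dimension of the space of functions induced on it by polynomials of degree at most $d$. Its closure $\cl_d(E)$ lists the layers on which such a polynomial must vanish once it vanishes on the layers in $E$. Smolensky \cite{Smolensky} used Hilbert functions to limit the approximation of Boolean functions by polynomials of low degree. Closures \cite{NieWang} underlie results on balancing families and threshold circuits \cite{Hegedus,HRRY}. In characteristic zero $H_d(E)$ was found by Bernasconi and Egidi \cite{BE} in 1999, and $\cl_d(E)$ was described by Venkitesh \cite{Venkitesh}.

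The applications just mentioned take place in characteristic $p$, and there only special families have been understood (see the account in \cite{GKNV}). Wilson \cite{Wilson} gives the Hilbert function of one layer. Felszeghy, Heged\H{u}s and R\'onyai \cite{FHR} treat the weights lying in an interval of residues modulo a power of $p$. The strongest results on closures are those of Srinivasan and Venkitesh \cite{SV}. They cover single layers, and sets $E\subseteq[d,n-d]$ with $n$ large compared to $d$. For the latter they show that it is enough to test {\em symmetric} polynomials. For general $E$ we know of no earlier method short of elimination on a matrix of exponential size.

We treat tensor space as a tilting module, as in the paper \cite{MRH} of Martin and Ryom--Hansen on Temperley--Lieb and blob algebras. They show that a tensor space is tilting by mapping into it a module with a standard filtration, controlling this map by leading terms and a dimension count, and then using self--duality. After that the tensor space can be read off from its standard multiplicities. Now the functions on the cube form their Temperley--Lieb tensor space $V^{\otimes n}$, and the layers give their permutation modules. Moreover one element of $GL_2$ carries the filtration by weight to the filtration by degree. We shall run a similar argument on the $GL_2$ side of Ringel duality, where $p=2$ needs no special care. We apply it both to $V^{\otimes n}$ and to certain modules of dimension $O(n^2)$, whose elements are functions on a rectangle. Since a tilting module is determined by its character, the cube can then be exchanged for rectangles. (In characteristic zero this kind of compression comes from complete reducibility, as in \cite{Schrijver}.)

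The outcome is a formula for $H_d(E)$, valid for all $n,d,E$ and $p$, in terms of the ranks of $\lfloor n/2\rfloor+1$ explicit binomial matrices of size $O(n^2)$ (Theorem~\ref{main}). It follows that closures can always be tested on polynomials of one simple shape, namely a product of differences of variables times a polynomial symmetric in each of {\em two} blocks of variables (Theorem~\ref{closure}). This is a characterisation of the kind given in \cite{SV}, with no hypotheses.

One would like to remove the ranks as well, leaving a rule in terms of base $p$ digits. We do this whenever $E$ does not contain a weight below $d$ and a weight above $n-d$ which are congruent modulo $p$ (Theorem~\ref{digit}), and for every $E$ when $d<p$ (Theorem~\ref{low}). At $d=p$ rules of this kind cease to exist. For example, let $p\geq 11$ and $n=3p-3$. Then
\[
0\in \cl_p(\{3,\,5,\,p,\,p+1,\,2p+3,\,2p+5\})
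\quad\mbox{ if and only if }\quad p\neq 37
\]
(see Proposition~\ref{sporadic}).

\subsection{Preliminaries}

Let $k$ be a field of characteristic $p>0$. The quantities we study are ranks of matrices over $\F_p$, so we may assume that $k$ is algebraically closed. All intervals are intervals of integers. Fix $n$, a degree $d\geq 0$ and a set $E\subseteq[0,n]$, and put
\[
d^*=\min(d,\lfloor n/2\rfloor),\qquad m_l=\binom nl-\binom n{l-1}\quad(0\leq l\leq n/2).
\]
A {\em witness} for the weight $w$ is a polynomial of degree at most $d$ which vanishes on the layers in $E$ but not identically on layer $w$. Thus $w\in\cl_d(E)$ means that there is no witness, or equivalently that $H_d(E\cup\{w\})=H_d(E)$.

We first recall the problem in one variable. Let $\PP_e$ be the $k$--span of the functions $t\mapsto\binom ti$ on $\Z$, for $0\leq i\leq e$ (so $\PP_e=0$ if $e<0$). By Vandermonde's identity $\PP_e$ is invariant under translation. For a finite set $A$ of non--negative integers put
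\[
\rho_e(A)=\dim \PP_e|_A,\qquad D(A)=\{e\;|\;\rho_e(A)>\rho_{e-1}(A)\}.
\]
Then $\rho_e(A)=|D(A)\cap[0,e]|$. If $A$ is an interval with $L$ elements then $D(A)=[0,L-1]$, since Pascal's matrix is unitriangular. For a residue $\xi\in[0,p-1]$ let $A_\xi=\{t'\;|\;\xi+pt'\in A\}$. The following is a case of the well known recursion for lexicographic standard monomials \cite{CM,FRR}. Together with $D(\emptyset)=\emptyset$ and $D(\{0\})=\{0\}$ it determines every $D(A)$.

\begin{pr}\label{lex}
Let $0\leq i<p$ and $e\geq0$. Then $i+pe\in D(A)$ if and only if $e\in D(A_\xi)$ for more than $i$ residues $\xi$.
\end{pr}
{\em Proof:} Write $t=\xi+pt'$. By Lucas' theorem $\binom t{i+pe}=\binom\xi i\binom{t'}e$ in $k$. Hence the elements of $\PP_{i+pe}$ in which $\binom t{i+pe}$ occurs are the functions
\[
g(\xi)\binom{t'}e+\sum_{e'<e}g_{e'}(\xi)\binom{t'}{e'},
\]
where $g$ is a polynomial of degree exactly $i$ and the $g_{e'}$ are arbitrary. Now $i+pe\notin D(A)$ if and only if one of these vanishes on $A$. Given $g$, suitable $g_{e'}$ exist precisely when $g(\xi)=0$ for all $\xi$ with $e\in D(A_\xi)$. There is such a $g$ precisely when the number of these $\xi$ is at most $i$. \Qed

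\begin{co}\label{interp}
Let $I,I'$ be disjoint intervals of $L$ non--negative integers which meet each residue class modulo $p$ equally often. Let $A\subseteq I\cup I'$, and suppose that no element of $A\cap I$ is congruent to an element of $A\cap I'$. Then $\rho_{L-1}(A)=|A|$.
\end{co}
{\em Proof:} The conclusion passes to subsets, so we may assume that each $A_\xi$ equals $I_\xi$ or $I'_\xi$. These two are intervals of the same length. Hence $D(A_\xi)=D(I_\xi)$ for all $\xi$, and so $D(A)=D(I)=[0,L-1]$. \Qed

\section{The cube as a tensor space}

Let $G=GL_2(k)$, with natural module $V=\mbox{span}\{v_0,v_1\}$. All our modules are finite dimensional homogeneous polynomial representations of $G$. For a module $X$ let $X_w$ be the subspace on which $\mbox{diag}(1,z)$ acts as $z^w$. Put $X_E=\bigoplus_{w\in E}X_w$, and let $\pi_E:X\to X_E$ be the projection. A function $g$ on $\Z$ gives an operator $g(t)$, which acts on $X_w$ as $g(w)$.

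Let $u\in G$ be given by $uv_0=v_0+v_1$ and $uv_1=v_1$. On any module $u=\sum_{i\geq0}f^{(i)}$, where $f^{(i)}X_w\subseteq X_{w+i}$ and
\begin{equation}\label{divided}
f^{(i)}f^{(i')}=\binom{i+i'}{i}f^{(i+i')}.
\end{equation}
Define
\[
F_dX=u\,X_{[0,d]},\qquad h_X(d,E)=\dim\pi_E(F_dX),\qquad K(X)=F_dX\cap\ker\pi_E .
\]
The functors $X\mapsto F_dX$ and $X\mapsto X_E$ are exact. The number $h_X(d,E)$ depends only on the isomorphism class of $X$, and is additive on direct sums.

Identify $v_i$ with the indicator function of $i\in\{0,1\}$. Then $V^{\otimes n}$ is the space of functions on the cube, and $\pi_E$ is restriction to the layers in $E$. Since $uv_0=1$ and $uv_1=x$, the element $u$ takes the indicator function of a point to the corresponding multilinear monomial. Therefore
\begin{equation}\label{Hh}
H_d(E)=h_{V^{\otimes n}}(d,E).
\end{equation}

The symmetric functions in $V^{\otimes N}$ form the Weyl module $\Delta(N)$. We regard it as the space of functions on $[0,N]$, with basis of indicator functions $\delta_0,\dots,\delta_N$. Here $f^{(i)}\delta_0=\delta_i$, and $u\delta_i$ is the function $\binom ti$. The function $x_1-x_2$ spans a copy of $\det$ in $V^{\otimes2}$. Thus the {\em standard} modules of degree $n$,
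\[
\Delta_n(l)={\det}^{l}\otimes\Delta(n-2l)\qquad(0\leq l\leq n/2),
\]
are submodules of $V^{\otimes n}$. We regard $\Delta_n(l)$ as the space of functions on $[l,n-l]$, and call $l$ its {\em index}.

\begin{pr}\label{basic}
i) $F_d\Delta_n(l)$ is the restriction of $\PP_{d-l}$ to $[l,n-l]$. Hence
\[
h_{\Delta_n(l)}(d,E)=\rho_{d-l}(E\cap[l,n-l]).
\]
ii) If $g\in\PP_e$ then $g(t)F_dX\subseteq F_{d+e}X$ for every module $X$.
\end{pr}
{\em Proof:} The space in i) is spanned by the $\binom{t-l}i$ with $i\leq d-l$. For ii) let $x\in X_w$. By (\ref{divided}) we have $\binom{t-w}i\,ux=u\,f^{(i)}x$, and the $\binom{t-w}i$ with $i\leq e$ span $\PP_e$. \Qed

\medskip
Write $X^\circ$ for the contravariant dual of $X$. This duality is exact, preserves characters, commutes with tensor products, and fixes $V$ and $\det$. The {\em costandard} modules are $\nabla_n(l)=\Delta_n(l)^\circ={\det}^l\otimes S^{n-2l}V$. A module is {\em tilting} if it has both a standard and a costandard filtration. We shall use the following facts from \cite[Part II, Chapters 2, 4, 6, 7 and E]{Jantzen} and \cite{Donkin}, for modules of degree $n$.

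\begin{itemize}
\item[(A)] Suppose that $X$ is generated by a vector of $X_l$ which is fixed by the upper unitriangular group. Then $X$ is a quotient of $\Delta_n(l)$ if $2l\leq n$, and is zero otherwise.
\item[(B)] $\mbox{Ext}^1_G(\Delta_n(l'),\Delta_n(l))=0$ for $l'\leq l$.
\item[(C)] Tilting modules with the same character are isomorphic.
\item[(D)] Call $l$ and $l'$ {\em linked} if $l\equiv l'$ or $l+l'\equiv n+1$ modulo $p$. Every module is functorially the direct sum of {\em components}, one for each linkage class, and $\Delta_n(l)$ and $\nabla_n(l)$ belong to the class of $l$.
\end{itemize}

\section{A formula from standard modules}

In this section we find what the standard filtration of $V^{\otimes n}$ says by itself. It gives a lower bound for $H_d(E)$, and we show that the bound is attained unless the two ends of $E$ interfere.

\subsection{Homological considerations}

The next lemma is well known. We prove it in the manner of \cite{MRH}, since it serves for both the cube and the rectangles.

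\begin{lem}\label{filt}
Let $X$ be a module of degree $j\leq N+1$. Then $\Delta(N)\otimes X$ has a standard filtration, in which $\Delta_{N+j}(i)$ occurs $\dim X_i$ times for each $i\leq(N+j)/2$.
\end{lem}
{\em Proof:} Let $Y^i$ be the submodule generated by $\delta_0\otimes X_{[0,i]}$. We have
\[
f^{(i)}(\delta_0\otimes x)=\delta_i\otimes x+\sum_{i'<i}\delta_{i'}\otimes f^{(i-i')}x ,
\]
so a comparison of leading terms shows that $Y^j=\Delta(N)\otimes X$. Modulo $Y^{i-1}$ the vectors of $\delta_0\otimes X_i$ are fixed by the upper unitriangular group. By (A), $Y^i/Y^{i-1}$ is then a quotient of $\dim X_i$ copies of $\Delta_{N+j}(i)$. This module has dimension $N+1+j-2i\geq 0$, and is to be read as zero when that number is zero. Since $\dim X_i=\dim X_{j-i}$,
\[
\sum_i (N+1+j-2i)\dim X_i=(N+1)\dim X .
\]
So all these surjections are injective. \Qed

\begin{pr}\label{cube}
$V^{\otimes n}$ is tilting, and $\Delta_n(l)$ occurs $m_l$ times in a standard filtration.
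\end{pr}
{\em Proof:} The Lemma with $X=V$ gives a standard filtration by induction on $n$. The multiplicities are read from the character. Finally $V^{\otimes n}$ is self--dual. \Qed

\medskip
Accordingly we define
\begin{equation}\label{W}
W_d(E)=\sum_{l=0}^{d^*}m_l\;\bigl|\,D(E\cap[l,n-l])\cap[0,d-l]\,\bigr| .
\end{equation}
This is the sum of the numbers $h_{\Delta_n(l)}(d,E)$ over a standard filtration of $V^{\otimes n}$. It is computed from base $p$ digits by Proposition~\ref{lex}.

\begin{pr}\label{snake}
Let $0\to X'\to X\to X''\to0$ be exact. Then
\[
h_X(d,E)\geq h_{X'}(d,E)+h_{X''}(d,E),
\]
with equality if and only if $K(X)\to K(X'')$ is surjective. In particular $H_d(E)\geq W_d(E)$.
\end{pr}
{\em Proof:} The sequence $0\to K(X')\to K(X)\to K(X'')$ is exact, and $\dim F_d$ is additive. \Qed

\begin{co}
Some non--zero function of degree at most $d$ vanishes on the layers in $E$ if and only if $W_d(E)<\sum_{i\leq d}\binom ni$.
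\end{co}
{\em Proof:} The inequality says that $K(\Delta_n(l))\neq0$ for some $l$. This is necessary by the Proposition, and sufficient because $\Delta_n(l)\subseteq V^{\otimes n}$. \Qed

\medskip
For $p=2$ this reduction is known from the study of algebraic immunity \cite{LiuFeng}.

\subsection{The main induction}

{\bf Example 1.} Let $E=\{0,n\}$ and $d=1$, with $n\geq2$. The function $x_1$ separates the two points, so $H_1(E)=2$. Only $l=0$ contributes to (\ref{W}), and $W_1(E)=\rho_1(\{0,n\})$. This equals $2$ unless $p$ divides $n$, when it equals $1$.

\medskip
The failure here is caused by a congruence between the two ends. Call $E$ {\em resonant} (in degree $d$) if it contains weights $w<d^*$ and $w'>n-d^*$ with $w\equiv w'$ modulo $p$.

\begin{theo}\label{digit}
If $E$ is not resonant then $H_d(E)=W_d(E)$.
\end{theo}
{\em Proof.} By (D) we may work in one component of $V^{\otimes n}$. We go up a standard filtration of this component by induction. Let $Y'\subset Y$ be consecutive terms, with $Y/Y'\cong\Delta_n(l)$. By Proposition~\ref{snake} we must show that $K(Y)\to K(\Delta_n(l))$ is surjective. If $l>d$ the target is zero, so let $l\leq d^*$. Put $E'=E\setminus[l,n-l]$.

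We claim that
\begin{equation}\label{onto}
\pi_{E'}(F_lY')=Y'_{E'} .
\end{equation}
By Proposition~\ref{snake} it is enough to prove this with $Y'$ replaced by each of its standard factors $\Delta_n(l')$. If $l'\geq l$ the factor has no weights in $E'$. If $l'<l$ its weights in $E'$ form the set $A=E\cap(I\cup I')$, where
\[
I=[l',\,l-1],\qquad I'=[n-l+1,\,n-l'] .
\]
Both intervals have $L=l-l'$ elements. As $l$ and $l'$ are linked, either $p$ divides $L$ or the first elements of $I$ and $I'$ are congruent. In either case they meet each residue class equally often. Since $E$ is not resonant, Corollary~\ref{interp} applies and gives $\rho_{l-l'}(A)=|A|$. By Proposition~\ref{basic} i) this proves the claim.

Now choose $z\in F_lY$ whose image in $\Delta_n(l)$ is the constant function $1$. The quotient has no weights in $E'$, so $\pi_{E'}z\in Y'_{E'}$. By (\ref{onto}) we may subtract an element of $F_lY'$ and so assume that $\pi_{E'}z=0$. An element of $K(\Delta_n(l))$ is the restriction of some $g\in\PP_{d-l}$ which vanishes on $E\cap[l,n-l]$. The vector $g(t)z$ maps to this element, and lies in $F_dY$ by Proposition~\ref{basic} ii). Its components vanish on $E'$ by the choice of $z$, and on the rest of $E$ by the choice of $g$. So it lies in $K(Y)$. \Qed

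\medskip
If $p>n$ then no set is resonant and $D(A)=[0,|A|-1]$ for $A\subseteq[0,n]$, and we recover the Hilbert function found in \cite{BE}. When $E$ misses one of the two ends altogether, the Theorem can also be obtained from the bases for inclusion matrices of Frankl and Bier \cite{Frankl,Bier} (cf.\ their use in \cite{CSX}).

The next consequence removes the restriction on $n$ from the result of \cite{SV}.

\begin{cor}
Suppose that $E\cup\{w\}$ is not resonant. Then $w\in\cl_d(E)$ if and only if
\[
\rho_{d-l}\bigl((E\cup\{w\})\cap[l,n-l]\bigr)=\rho_{d-l}\bigl(E\cap[l,n-l]\bigr)
\quad\mbox{ for all } l\leq\min(d,w,n-w).
\]
If $E\subseteq[d,n-d]$ then, for every $n$, each weight outside $\cl_d(E)$ has a symmetric witness.
\end{cor}
{\em Proof.} Each term of (\ref{W}) is monotone in $E$, which gives the first statement. If $E\subseteq[d,n-d]$ then $E\cup\{w\}$ is never resonant, and $E\cap[l,n-l]=E$ for $l\leq d$. So if $w\notin\cl_d(E)$, some $g\in\PP_{d-l}\subseteq\PP_d$ vanishes on $E$ but not at $w$. Then $g(x_1+\dots+x_n)$, with the sum taken in $\Z$, is a symmetric witness. \Qed

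\section{The rectangle modules}

We now allow $E$ to be arbitrary. Example~1 shows that the extensions between standard modules then matter, so we need small modules which retain them.

For $0\leq a\leq n/2$ split off the leading base $p$ digit of $n-2a+1$:
\[
n-2a+1=M_a+j_a,\qquad M_a=bp^r,\quad 1\leq b<p,\quad 0\leq j_a<p^r .
\]
Put $\RR_a=[0,M_a-1]\times[0,j_a]$ and
\[
B_a={\det}^{a}\otimes\Delta(M_a-1)\otimes\Delta(j_a)\;\subseteq\;V^{\otimes n}.
\]
Concretely, divide the last $n-2a$ coordinates into blocks of sizes $M_a-1$ and $j_a$, and let $s$ and $s'$ count the 1s in these blocks. Then $B_a$ consists of the functions
\begin{equation}\label{shape}
(x_1-x_2)(x_3-x_4)\cdots(x_{2a-1}-x_{2a})\;g(s,s'),
\end{equation}
where $g$ is any function on $\RR_a$. The point $(s,s')$ has weight $a+s+s'$. The space $F_dB_a$ is obtained by letting $g$ run through the span of the $\binom si\binom{s'}{i'}$ with $a+i+i'\leq d$. Hence
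\begin{equation}\label{hB}
h_{B_a}(d,E)=\rank\Pi_a(d,E),
\end{equation}
where $\Pi_a(d,E)$ is the matrix over $\F_p$ with
\[
\begin{array}{ll}
\mbox{rows} & (s,s')\in\RR_a \;\mbox{ such that }\; a+s+s'\in E,\\[2pt]
\mbox{columns} & (i,i')\in\RR_a \;\mbox{ such that }\; a+i+i'\leq d,\\[2pt]
\mbox{entries} & \binom si\binom{s'}{i'} .
\end{array}
\]

\begin{pr}\label{rect}
$B_a$ is tilting. Its standard factors are the $\Delta_n(l)$ with $a\leq l\leq a+j_a$, each occurring once.
\end{pr}
{\em Proof:} As $j_a<M_a$, Lemma~\ref{filt} gives the stated filtration. The canonical contravariant form on $V^{\otimes(M_a-1)}$ restricts to a diagonal form on $\Delta(M_a-1)$, with entries $\binom{M_a-1}i$. All digits of $M_a-1$ below position $r$ equal $p-1$, so by Lucas' theorem these entries are non--zero. Thus $\Delta(M_a-1)$ is self--dual, and
\[
B_a^\circ\cong{\det}^a\otimes\Delta(M_a-1)\otimes\Delta(j_a)^\circ .
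\]
By Lemma~\ref{filt} this module too has a standard filtration. So $B_a$ has a costandard one. \Qed

\medskip
(Tensor products of this sort are studied in general in \cite{CD}.) We work out one resonant case before the general statement.

\medskip\noindent
{\bf Example 2.} Let $p=2$ and $n=6$, so that $(m_0,\dots,m_3)=(1,5,9,5)$. The modules $B_0,B_1,B_2$ have standard factors of indices $\{0,1,2,3\}$, $\{1,2\}$ and $\{2,3\}$. By (C),
\[
V^{\otimes6}\cong B_0\oplus4B_1\oplus4B_2 .
\]
Take $E=\{1,5\}$ and $d=2$. Then $\Pi_0$ has rows $(1,0),(0,1),(3,2),(2,3)$, and
\[
\Pi_0=\begin{pmatrix}1&1&0&0&0&0\\1&0&1&0&0&0\\1&1&0&1&0&1\\1&0&1&1&0&1\end{pmatrix},
\qquad
\Pi_1=\begin{pmatrix}1&0&0\\1&1&1\end{pmatrix},
\]
while $\Pi_2$ has no rows. So $H_2(E)=3+4\cdot2=11$. For comparison $W_2(E)=6$, and the value in characteristic zero is $12$.

\medskip
In general, define integers $c_0,c_1,\dots,c_{\lfloor n/2\rfloor}$ by the unitriangular system
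\begin{equation}\label{ca}
\sum_{a\;:\;a\leq l\leq a+j_a}c_a=\binom nl-\binom n{l-1}\qquad(0\leq l\leq n/2).
\end{equation}

\begin{theo}\label{main}
For every prime $p$, all $n$ and $d$, and every $E\subseteq[0,n]$,
\[
H_d(E)=\sum_{a=0}^{\lfloor n/2\rfloor}c_a\;\rank\Pi_a(d,E).
\]
In particular $H_d(E)$ can be computed in time polynomial in $n$ and $\log p$.
\end{theo}
{\em Proof.} Write $c_a=c_a^+-c_a^-$ with $c_a^\pm\geq0$. By Propositions~\ref{cube} and~\ref{rect} the two sides of
\begin{equation}\label{iso}
V^{\otimes n}\oplus\bigoplus_a c_a^-B_a\;\cong\;\bigoplus_a c_a^+B_a
\end{equation}
are tilting. By (\ref{ca}) they have the same character, so the isomorphism holds by (C). Now apply $h$, and use (\ref{Hh}) and (\ref{hB}).

For the last statement note that $|\RR_a|\leq(n+2)^2/4$, so Gaussian elimination finds all the ranks in $O(n^7)$ operations in $\F_p$. Also (\ref{ca}) gives $|c_a|\leq2^{n+a}$ by induction on $a$, so these integers have $O(n)$ bits. \Qed

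\subsection{Closures and multiplicities}

\begin{theo}\label{closure}
For every prime $p$, all $n$ and $d$, every $E\subseteq[0,n]$ and every weight $w$, the following are equivalent.

\noindent i) $w\notin\cl_d(E)$.

\noindent ii) $\rank\Pi_a(d,E\cup\{w\})>\rank\Pi_a(d,E)$ for some $a\leq\min(d,w,n-w)$.

\noindent iii) For some such $a$ there is a witness for $w$ of the form (\ref{shape}), in which $g$ is an $\F_p$--linear combination of the $\binom si\binom{s'}{i'}$ with $i+i'\leq d-a$.

\noindent The closure, and a witness for each weight outside it, can be found in time polynomial in $n$ and $\log p$.
\end{theo}
{\em Proof.} If i) holds then $H_d(E\cup\{w\})\neq H_d(E)$. By Theorem~\ref{main} the two ranks in ii) differ for some $a$. This forces $a\leq d$ and $w\in[a,n-a]$, since otherwise there are no columns or no new rows. If ii) holds, some vector in the kernel of $\Pi_a(d,E)$ is not in the kernel of $\Pi_a(d,E\cup\{w\})$, and its coordinates are the coefficients of a $g$ as in iii). Clearly iii) implies i). The algorithm is again Gaussian elimination. \Qed

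\medskip
The coefficients $c_a$ do not depend on $d$ or $E$. For $p=2$ they begin as follows.
\[
\begin{array}{r|rrrrr}
 & a=0&1&2&3&4\\ \hline
n=2&1&0\\
3&1&2\\
4&1&2&0\\
5&1&3&4\\
6&1&4&4&0\\
7&1&6&8&8\\
8&1&6&14&8&0
\end{array}
\]

\section{On resonant sets in degrees up to $p$}

We now ask whether the ranks in Theorem~\ref{main} can be evaluated by a digit rule when $E$ is resonant. They can be for $d<p$.

Let $R_l$ be the set of residues modulo $p$ of the elements of $E\cap[l,n-l]$. Suppose that $l'<l<p$ are linked, that is, $l+l'\equiv n+1$. Then the intervals $[l',l-1]$ and $[n-l+1,n-l']$ have the same residues, each occurring once. Let $R_l^+$ consist of $R_l$ together with the residues which $E$ attains in both of these intervals.

\begin{theo}\label{low}
If $d<p$ then, for every $n$ and $E$,
\begin{eqnarray*}
H_d(E)&=&\sum_{l=0}^{d^*}m_l\min(d-l+1,|R_l|)\\
&&+\sum_{(l',l)}m_{l'}\Bigl(\min(d-l+1,|R_l^+|)-\min(d-l+1,|R_l|)\Bigr),
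\end{eqnarray*}
where the second sum is over $0\leq l'<l\leq d^*$ with $l+l'\equiv n+1$ modulo $p$.
\end{theo}
{\em Proof.} For $e<p$ the space $\PP_e$ consists of the ordinary polynomials in $t$ of degree at most $e$. So the first sum is $W_d(E)$.

Let $X$ be a component of $V^{\otimes n}$. By (B) it has a submodule $X'$ whose standard factors are those of $X$ of index at most $d$, and $F_dX=F_dX'$. At most two indices occur in $X'$, because $d<p$. If there is at most one, then $X'$ is a direct sum of standard modules, and it contributes its share of $W_d(E)$. So suppose that $l'<l$ both occur. By (B) there is a submodule $X''\cong m_{l'}\Delta_n(l')$ with $X'/X''\cong m_l\Delta_n(l)$.

Put $Y=X''_{l'}$, and let $Z$ be a complement to $X''_l$ in $X'_l=X_l$. The map $f^{(w-l')}:Y\to X''_w$ is bijective for $l'\leq w\leq n-l'$. For $n-l<w\leq n-l'$ we have $X_w=X''_w$, so we may define $\Gamma_w:Z\to Y$ by
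\[
f^{(w-l)}z=f^{(w-l')}\Gamma_wz .
\]
Write $w_0=n-l+1$ and $\Gamma=\Gamma_{w_0}$, and note that $w_0\equiv l'$.

\medskip\noindent
{\bf Claim:} i) $\Gamma_w=\gamma_w\Gamma$ for non--zero scalars $\gamma_w$.

\noindent ii) $\Gamma$ is surjective.

\medskip
For i) let $w=w_0+i$ with $0\leq i<l-l'$, and apply $f^{(i)}$ to the equation defining $\Gamma$. By (\ref{divided}) the two sides acquire the factors
\[
\binom{w_0-l+i}i=(-1)^i\binom{l-l'-1}i,\qquad\binom{w_0-l'+i}i=1,
\]
and both are non--zero in $k$.

For ii) we use the costandard filtration of $X$. The only factors with weight $w_0$ are copies of $\nabla_n(l')={\det}^{l'}\otimes S^{n-2l'}V$. On this module $f^{(w_0-l)}$ maps weight $l$ to weight $w_0$ with coefficient
\[
\binom{n-l-l'}{w_0-l}=\binom{n-l-l'}{l-l'-1}=\pm1 ,
\]
since $n-l-l'\equiv-1$. Hence $f^{(w_0-l)}:X_l\to X_{w_0}$ is surjective. It kills $X''_l=f^{(l-l')}Y$, since $\binom{w_0-l'}{l-l'}=0$ in $k$. This proves the Claim.

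Choose bases $y_\nu$ of $Y$ and $z_\nu$ of $Z$ such that $\Gamma z_\nu=y_\nu$ for $\nu\leq m_{l'}$, and $\Gamma z_\nu=0$ otherwise. By Proposition~\ref{basic} and exactness, $F_dX$ consists of the vectors
\[
\sum_\nu g_\nu(t)\,uy_\nu+\sum_\nu g'_\nu(t)\,uz_\nu,\qquad \deg g_\nu\leq d-l',\quad\deg g'_\nu\leq d-l .
\]
The component of weight $w$ vanishes if and only if
\[
\begin{array}{ll}
\mbox{all } g_\nu(w)=0 & (l'\leq w<l),\\
\mbox{all } g_\nu(w)=0\mbox{ and all } g'_\nu(w)=0 & (l\leq w\leq n-l),\\
g_\nu(w)+\gamma_wg'_\nu(w)=0\mbox{ for all }\nu\leq m_{l'} & (n-l<w\leq n-l').
\end{array}
\]
So $h_X(d,E)$ is the rank of these conditions for $w\in E$, and they separate according to $\nu$. Each $\nu>m_{l'}$ contributes $\min(d-l+1,|R_l|)$.

For $\nu\leq m_{l'}$ the conditions say that $g_\nu$ and $g'_\nu$ both vanish on $R_l^+$. In addition there is one condition at each residue in $R_{l'}\setminus R_l^+$, in which $g_\nu$ has coefficient $1$. There are at most $l-l'$ such residues. If $|R_l^+|\geq d-l+1$, the conditions amount to $g'_\nu=0$ and the vanishing of $g_\nu$ on $R_{l'}$. Otherwise $|R_{l'}|\leq d-l'$, so the values of $g'_\nu$ on $R_l^+$ and of $g_\nu$ on $R_{l'}$ can be prescribed freely, and the conditions are independent. In both cases the rank is
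\[
\min(d-l'+1,|R_{l'}|)+\min(d-l+1,|R_l^+|).
\]
Summing over $\nu$ and over the components gives the formula. \Qed

\medskip
In the very next degree the answer depends on polynomial equations among the digits.

\begin{pr}\label{sporadic}
Let $p\geq7$ and $2\leq\alpha<\beta\leq p-3$. Put $n=3p-3$, $d=p$ and
\[
E=\{\alpha,\;\beta,\;p,\;p+1,\;2p+\alpha,\;2p+\beta\}.
\]
Then $0\notin\cl_d(E)$ if and only if $(2\alpha+1)(2\beta+1)\equiv3$ modulo $p$. There is never a symmetric witness for $0$.
\end{pr}
{\em Proof:} By Theorem~\ref{closure} we need only look in $B_0$, where $\RR_0=[0,2p-1]\times[0,p-2]$. Put $t=s+s'$. By Vandermonde's identity $F_pB_0$ is also spanned by the $\binom ti\binom{s'}{i'}$ with $i+i'\leq p$. As $\binom tp=\lfloor t/p\rfloor$ in $k$, its elements are the functions
\[
g=\kappa\lfloor t/p\rfloor+\sum_{i=0}^{p-2}g_i(t)\binom{s'}i ,
\]
with $\kappa\in k$ and polynomials $g_i\in k[t]$ satisfying $\deg g_0\leq p-1$ and $\deg g_i\leq p-i$ for $i\geq1$.

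On the lines $t=p$ and $t=p+1$ the coordinate $s'$ takes all values in $[0,p-2]$. So $g$ vanishes on them if and only if
\[
g_0(0)=g_0(1)=-\kappa,\qquad g_i(0)=g_i(1)=0\quad(i\geq1).
\]
In that case $g(0,0)=-\kappa$, so a witness must have $\kappa\neq0$.

Let $\xi\in\{\alpha,\beta\}$. On the line $t=\xi$ we have $0\leq s'\leq\xi$, and on $t=2p+\xi$ we have $\xi<s'\leq p-2$. So $g$ vanishes on both if and only if $\sum_ig_i(\xi)\binom{s'}i$ equals $0$ for $s'\leq\xi$ and $-2\kappa$ for $s'>\xi$. Taking finite differences in $s'$, this says
\[
g_0(\xi)=0,\qquad g_i(\xi)=-2\kappa\,(-1)^{i-1-\xi}\binom{i-1}\xi\quad(i\geq1).
\]

Thus each $g_i$ has four prescribed values. For $i\leq p-3$ degree $3$ is allowed, and they can be attained. For $i=p-2$ we have $(-1)^\xi\binom{p-3}\xi=\binom{\xi+2}2$ in $k$. So $g_{p-2}$ must be a multiple of $t(t-1)$ taking the value $-\kappa(\xi+1)(\xi+2)$ at both $\xi=\alpha$ and $\xi=\beta$. With $\kappa\neq0$ this is possible if and only if
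\begin{eqnarray*}
\lefteqn{(\alpha+1)(\alpha+2)\beta(\beta-1)-(\beta+1)(\beta+2)\alpha(\alpha-1)}\\
&&=\;(\beta-\alpha)\bigl((2\alpha+1)(2\beta+1)-3\bigr)
\end{eqnarray*}
is zero in $k$.

Finally, a symmetric function of degree at most $p$ has the form $\kappa\lfloor t/p\rfloor+g_0(t)$. If it vanishes at $\alpha$ and $2p+\alpha$ then $\kappa=0$, and so it takes the same value at $0$ as at $p$. \Qed

\medskip
Taking $\alpha=3$ and $\beta=5$ gives the example in the Introduction, since $7\cdot11-3=2\cdot37$. Consider there the number $0$, the elements of $E$, their mirror images under $w\mapsto n-w$, and $d$. For all $p\geq17$ these stand in the same order, and satisfy the same congruences modulo powers of $p$. Nevertheless $H_d(E\cup\{0\})-H_d(E)$ is $1$ for $p=37$, and $0$ for the other primes. So no rule which consults only these orders and congruences can give the closure, or the Hilbert function, in general. The Proposition also shows that the second block of variables in Theorem~\ref{closure} is needed.

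\section{Discussion}

Theorems~\ref{main} and~\ref{closure} complete, in every characteristic, the determination of Hilbert functions and closures of symmetric sets begun in \cite{Wilson,BE} and continued in \cite{FHR,Venkitesh,SV}. The standard filtration alone gives the answer for non--resonant sets. For resonant sets we needed the costandard filtration as well, first to obtain (\ref{iso}) and then in the proof of Theorem~\ref{low}.

The digit formulae have dual versions. Under the pairing $\sum_x(-1)^{|x|}g(x)g'(x)$, the functions of degree at most $d<n$ have as orthogonal complement those of degree at most $n-d-1$. Hence
\[
H_d(E)=\sum_{w\in E}\binom nw-\sum_{i<n-d}\binom ni+H_{n-d-1}([0,n]\setminus E).
\]
So $H_d(E)$ is also given by a digit rule when $n-d\leq p$, or when the complement of $E$ is not resonant in degree $n-d-1$.

Nor is full symmetry essential. Suppose that a subset of the cube is invariant under permutations within each of $q$ blocks of coordinates. Weights and degrees are then defined for modules of $G^q$, and $h$ is still additive. Taking the outer tensor product of $q$ isomorphisms (\ref{iso}) expresses the Hilbert function through products of $q$ rectangles, and so computes it in time $n^{O(q)}$ for fixed $p$.

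Two questions remain. Proposition~\ref{sporadic} lets $p$ vary, and we do not know whether for a fixed prime, such as $p=2$, the ranks in Theorem~\ref{main} obey a recursion on digits which avoids linear algebra. Secondly, symmetric subsets of $S^n$, for a finite set $S\subset k$, lead in the same way to tilting modules for $GL_{|S|}$. What is lacking there is a supply of small tilting modules to take the place of the rectangles.

\end{document}
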